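\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Sandpile solitons via inf-convolution of superharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sandpile model, superharmonic functions, solitons, smoothing, tropical polynomials}

\begin{abstract}
We prove that the quadratic inf-convolution of an integer-valued superharmonic function on $\ZZ^d$ becomes concave after a fixed periodic correction. Consequently, such a function is a tropical polynomial up to a bounded error as soon as it is bounded below by $-C(1+|x|)$.

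We apply this to the {\it smoothing} of Kalinin and Shkolnikov. The smoothings of an arbitrary tropical polynomial are determined up to a uniform error. When they stabilize, they do so within $\rho^2/2$ steps, where $\rho$ is the radius of the smallest ball containing the Newton polytope, and this bound is sharp. We classify sandpile {\it solitons} on $\ZZ^d$ without assuming periodicity and find the order of their width. In the plane we give the exact width and a formula for every soliton.
\end{abstract}
\maketitle

\section{Introduction}

S. Caracciolo, G. Paoletti, and A. Sportiello \cite{CPS} observed in sandpile pictures thin periodic strings, one for each rational direction. T. Sadhu and D. Dhar \cite{SD} related such patterns to piecewise linear toppling functions. N. Kalinin and M. Shkolnikov \cite{KS} constructed the strings on $\ZZ^2$, called them {\it solitons}, and proved their uniqueness among periodic states. Their main tool is a {\it smoothing} procedure, which they showed to stabilize for three types of piecewise linear functions. Kalinin \cite{K} extended this to $\ZZ^d$ and to all Newton polytopes whose only lattice points are the vertices. Smoothing is the local ingredient in the tropical scaling limits of sandpiles \cite{KS2,KLSS}.

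These stabilization theorems are qualitative. They do not say how many steps are needed, how wide a soliton is, or what it looks like. We answer these questions with sharp bounds in every dimension (Theorems~\ref{th_main} and~\ref{th_smooth}) and with a formula in the plane (Theorem~\ref{th_plane}). We also remove periodicity from the classification. The results in arbitrary dimension come from a concavity property of integer-valued superharmonic functions (Theorem~\ref{th_concave}), and do not use the earlier stabilization theorems.

\subsection{Sandpile patterns on $\ZZ^d$}
Throughout, $d\geq2$, $|x|$ is the Euclidean norm, $|x|_1=\sum|x_i|$, and $e_1,\dots,e_d$ is the standard basis. The Laplacian is
$$\Delta u(x)=\sum_{i=1}^d\big(u(x+e_i)+u(x-e_i)-2u(x)\big),$$
and $u$ is {\it superharmonic} if $\Delta u\leq0$. A {\it stable state} is a function $\phi:\ZZ^d\to\{0,\dots,2d-1\}$. A toppling moves one grain from a site to each of its $2d$ neighbors. To send a {\it wave} from $v$, one topples $v$ and then topples sites with at least $2d$ grains until none is left. The result is denoted by $W_v\phi$.

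\begin{definition}\label{def_soliton}
A stable state $\phi\not\equiv 2d-1$ is a {\it soliton} if it equals $2d-1$ outside a slab $\{|\nu\cdot x|\leq C\}$, $\nu\in\RR^d\setminus\{0\}$, and
$$W_v\phi(x)=\phi(x+\tau)\quad\text{for all }x\in\ZZ^d,$$
for some site $v$ outside the slab and some $\tau\in\ZZ^d$ with $\nu\cdot\tau\neq0$.
\end{definition}

The condition $\nu\cdot\tau\ne0$ says that the state really moves; it excludes periodic states which the wave leaves unchanged. As in the proofs of \cite{KS,K}, the wave is sent from outside the slab. Those proofs, however, assume that $\nu$ is rational and that $\phi$ has $d-1$ independent periods, and they take place on the quotient by the periods. We assume neither.

For a primitive $p\in\ZZ^d$ put
$$\Psi_p(x)=\min(0,p\cdot x),\qquad M=\tfrac12\big(|p|^2-|p|_1\big)\in\ZZ_{\geq0}.$$
Let $\theta_p$ be the canonical smoothing of $\Psi_p$ (Definition~\ref{def_canonical}), and let $\phi_p=2d-1+\Delta\theta_p$.

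\begin{theorem}[See a proof in Sections~\ref{sec_cylinder} and~\ref{sec_class}]\label{th_main}\
\begin{enumerate}[a)]
\item The solitons on $\ZZ^d$ are exactly the translates of the states $\phi_p$, where $p\in\ZZ^d$ is primitive. In particular, every soliton is periodic and has a rational direction.
\item The number $m=\max\{|p\cdot x|:\phi_p(x)\neq 2d-1\}$ satisfies
$$\frac{M}{d-1}-\frac12\leq m\leq M.$$
For $d=2$ we have $m=M$.
\end{enumerate}
\end{theorem}

So the Euclidean width $2m/|p|$ is of order $|p|$ in every dimension, and in the plane it equals $|p|-|p|_1/|p|$.

Now let $d=2$. Up to the symmetries of the square, a primitive vector is $(0,1)$, $(1,1)$, or $(p_1,p_2)$ with $1\leq p_1<p_2$. In the first two cases $\theta_p=\Psi_p$. In the last case take the vectors
$$(p_i,j),\qquad i=1,2,\quad 0<j<p_i.$$
Their slopes are distinct and their sum is $(2M,M)$. Placed one after another in the order of decreasing slope, they form a broken line from $(-M,-M)$ to $(M,0)$. Let $\psi:\RR\to\RR$ be the concave function which has this graph over $[-M,M]$ and equals $\min(0,s)$ for $|s|\geq M$.

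\begin{theorem}[See a proof in Section~\ref{sec_plane}]\label{th_plane}
Let $p=(p_1,p_2)$ be primitive, $1\leq p_1<p_2$. Then $\theta_p(x)=\gamma(p\cdot x)$, where
\begin{equation}\label{eq_gamma}
\gamma(s)=\min\Big(\psi(s_0)+\sum_{k=1}^n\big\lceil\psi(s_k)-\psi(s_{k-1})\big\rceil\Big).
\end{equation}
The minimum is over all $n\geq0$ and all sequences of integers $s_0,\dots,s_n=s$ with $|s_0|\geq M$ and steps $\pm p_1,\pm p_2$. If $p_1,p_2$ are odd, then
$$\max(\Psi_p-\theta_p)=\frac{|p|^2-2}{8}.$$
If $p_i$ is even, this maximum lies between $(|p|^2-2p_i-1)/8$ and $|p|^2/8$.
\end{theorem}

Planar strings are described recursively, by means of $\mathrm{SL}(2,\ZZ)$, in \cite{CPS}, and doubly periodic patterns are constructed recursively in \cite{LPS}. Formula \eqref{eq_gamma} and its proof involve no recursion.

\subsection{Superharmonic functions}
A {\it tropical polynomial} is a function on $\RR^d$ of the form
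$$F=\min_{a\in A}\ell_a,\qquad \ell_a(x)=a\cdot x+c_a,$$
where $A\subset\ZZ^d$ is finite and $c_a\in\ZZ$. Its {\it corner locus} $V(F)$ is the set of points near which it is not affine. Its {\it Newton polytope} is the convex hull of $A$. We write $\delta(F)$ for the diameter of this polytope and $\rho(F)$ for the radius of the smallest ball containing it.

Every tropical polynomial is integer-valued and superharmonic on $\ZZ^d$. The next theorem is a converse. For $u:\ZZ^d\to\ZZ$ and $y\in\RR^d$ put
\begin{equation}\label{eq_hat}
\hat u(y)=\min_{x\in\ZZ^d}\Big(u(x)+\tfrac12|x-y|^2\Big)-\tfrac12\dist(y,\ZZ^d)^2.
\end{equation}

\begin{theorem}[See a proof in Section~\ref{sec_concave}]\label{th_concave}
Let $u:\ZZ^d\to\ZZ$ be superharmonic.
\begin{enumerate}[a)]
\item If $u(x)\geq-\frac\lambda2|x|^2-C$ for some $\lambda<1$ and some $C$, then $\hat u$ is concave and piecewise affine, with gradients in $\ZZ^d$.
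\item If $u(x)\geq-C(1+|x|)$, then there is a tropical polynomial $F_u$ such that $u-F_u$ is bounded and $u\geq F_u-\rho(F_u)^2/2$. Moreover, $u=F_u$ and $\Delta u=0$ at all sites at distance greater than $\delta(F_u)/2$ from $V(F_u)$.
\end{enumerate}
\end{theorem}

The function $x_1x_2$ shows that $\lambda=1$ cannot be allowed. Inf-convolution is a standard regularization \cite{LL}, and touching by test functions was brought into sandpile theory by W. Pegden and C. Smart \cite{PS}. In general an inf-convolution is only semiconcave; here integrality makes it concave. For a related phenomenon in the continuous setting, concerning subharmonic functions whose gradient takes finitely many values, see \cite{BR}.

\subsection{Waves on the infinite lattice}
The only outside result used in the proofs is the Least Action Principle for waves.

\begin{proposition}[{\cite[Appendix A]{KS}, cf. \cite{FLP}}]\label{prop_least}
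Let $\phi$ be a stable state and $v\in\ZZ^d$. Then $W_v\phi=\phi+\Delta H$, where the {\it toppling function} $H$ is the pointwise least function $\ZZ^d\to\ZZ_{\geq0}$ with $H(v)\geq1$ and $\phi+\Delta H\leq2d-1$. It takes only the values $0$ and $1$.
\end{proposition}

\begin{remark}\label{rem_territory}
The function $H$ is constant on every connected set of sites where $\phi=2d-1$. Indeed, $\Delta H\geq1$ at a site where $H=0$ and some neighbor has $H=1$. By minimality, all waves sent from one such set have the same toppling function.
\end{remark}

\section{Smoothing and the action of waves}

We use freely that the pointwise minimum of a family of integer-valued superharmonic functions is superharmonic whenever it is finite.

\begin{definition}[\cite{KS}]
Let $F$ be a tropical polynomial and $n\in\ZZ_{\geq0}$. The set $\Theta_n(F)$ consists of the superharmonic functions $G:\ZZ^d\to\ZZ$ such that $F-n\leq G\leq F$ and $\{G\neq F\}$ lies within a bounded distance of $V(F)$. The {\it $n$-smoothing} $S_n(F)$ is the pointwise minimum of $\Theta_n(F)$. Put $\Theta(F)=\bigcup_n\Theta_n(F)$.
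\end{definition}

In \cite{KS,K} the set $\{\Delta F\neq0\}$ stands in place of $V(F)$. This makes no difference. If $F(x)=\ell_a(x)$, then $\Delta F(x)=0$ exactly when $F=\ell_a$ at all neighbors of $x$, so each of the two sets lies within a bounded distance of the other.

\begin{theorem}[See a proof in Section~\ref{sec_smooth}]\label{th_smooth}
Let $F$ be a tropical polynomial on $\RR^d$, $\rho=\rho(F)$, $\delta=\delta(F)$. Let $B$ be the set of lattice points of its Newton polytope which are not vertices.
\begin{enumerate}[a)]
\item Suppose that $B$ is empty. Then every $G\in\Theta(F)$ satisfies $G\geq F-\rho^2/2$, and $G=F$, $\Delta G=0$ at distance greater than $\delta/2$ from $V(F)$. In particular,
$$S_n(F)=S_N(F)\quad\text{for all }n\geq N=\lfloor\rho^2/2\rfloor.$$
\item In general, put $\kappa_b=\max_{x\in\ZZ^d}(F(x)-b\cdot x)$ for $b\in B$, and
$$F_n(x)=\min\Big(F(x),\ \min_{b\in B}(b\cdot x+\kappa_b-n)\Big).$$
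Then $F_n-\delta^2\leq S_n(F)\leq F_n$ for all $n\geq0$.
\end{enumerate}
Hence the sequence $S_n(F)$ stabilizes if and only if $B$ is empty.
\end{theorem}

Stabilization for empty $B$, without the bounds, is the result of \cite{KS} for $d=2$ and of \cite{K} in general. The bounds in a) depend neither on the dimension nor on the coefficients of $F$. They are sharp in every dimension. For $F=\Psi_p$ with $p=(p_1,p_2,0,\dots,0)$ the problem is planar, and $\rho=\delta/2=|p|/2$. If $p_1,p_2$ are odd, then exactly $\lfloor\rho^2/2\rfloor$ steps are needed, by Theorem~\ref{th_plane}. By Theorem~\ref{th_main}, the distance $\delta/2$ cannot be lowered by more than $1/\sqrt2$.

\begin{definition}\label{def_canonical}
If $B$ is empty, then by Theorem~\ref{th_smooth} the set $\Theta(F)$ has a least element $\theta_F$, the {\it canonical smoothing} of $F$. We abbreviate $\theta_{\Psi_p}$ to $\theta_p$.
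\end{definition}

We have $\Delta\theta_F\geq-(2d-1)$, since otherwise $\theta_F$ could be lowered at one site. So $2d-1+\Delta\theta_F$ is a stable state. The following corollary is known \cite{KS,K}, and we include the short argument.

\begin{corollary}\label{cor_wave}
Let $p$ be primitive. Then $\theta_p(x)=g(p\cdot x)$, where $g:\ZZ\to\ZZ$ satisfies $g(s+1)-g(s)\in\{0,1\}$. The state $\phi_p$ is a soliton.
\end{corollary}

\begin{proof}
Translations preserving $p\cdot x$ preserve $\Theta(\Psi_p)$, and hence its least element. This gives $g$. Fix $\tau\in\ZZ^d$ with $p\cdot\tau=1$. The functions $\min(\theta_p,\theta_p(\cdot+\tau))$ and $\min(\theta_p,\theta_p(\cdot-\tau)+1)$ belong to $\Theta(\Psi_p)$, so both are equal to $\theta_p$. Thus $H_0=\theta_p(\cdot+\tau)-\theta_p$ takes only the values $0$ and $1$.

The function $\theta_p$ is not constant and attains its maximum, so it is not harmonic, and $\phi_p\not\equiv2d-1$. Let $H$ be the toppling function of a wave sent from $v$ with $p\cdot v\ll0$. Since $H_0(v)=1$ and $\phi_p+\Delta H_0=\phi_p(\cdot+\tau)$ is stable, $H\leq H_0$. By Remark~\ref{rem_territory}, $H=H_0$ outside a slab. Therefore $(\theta_p+H)(\cdot-\tau)\in\Theta(\Psi_p)$, which gives $H\geq H_0$. So $W_v\phi_p=\phi_p(\cdot+\tau)$.
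\end{proof}

\section{Concavity of the inf-convolution}\label{sec_concave}

For $z\in\ZZ^d$ let $Q_z=z+(-\frac12,\frac12)^d$. Put
$$K(y)=\tfrac12|y|^2-\tfrac12\dist(y,\ZZ^d)^2=\max_{a\in\ZZ^d}\big(a\cdot y-\tfrac12|a|^2\big).$$
Then $K(y)\leq\frac12|y|^2$, and $K(y)=a\cdot y-\frac12|a|^2$ on $\overline{Q_a}$. Since $\dist(y,\ZZ^d)$ is periodic,
\begin{equation}\label{eq_K}
\hat u(y)=\min_{x\in\ZZ^d}\big(u(x)+K(y-x)\big).
\end{equation}
A site $x$ attaining this minimum is called a {\it minimizer} for $y$.

In this section $u$ is as in Theorem~\ref{th_concave}a). Since $\lambda<1$, minimizers exist, and only finitely many of them occur as $y$ ranges over a bounded set. So $\hat u$ is continuous and piecewise affine.

\begin{lemma}\label{lem_cross}
Let $x$ be a minimizer for a point $y\in Q_z$, and put $a=z-x$. Then
$$u(x\pm e_i)=u(x)\pm a_i\quad\text{for all }i.$$
The affine function $\Lambda(y')=u(x)+a\cdot(y'-x)-\frac12|a|^2$ satisfies $\Lambda(y)=\hat u(y)$, and $\Lambda\geq\hat u$ on $\overline{Q_z}$ and on the $2d$ cubes $\overline{Q_{z\pm e_i}}$.
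\end{lemma}

\begin{proof}
Comparing $x$ with $x\pm e_i$ in \eqref{eq_hat}, we get
$$u(x\pm e_i)-u(x)\geq\pm(y_i-x_i)-\tfrac12>\pm a_i-1.$$
The left side is an integer, so it is at least $\pm a_i$. The sum of these $2d$ inequalities reads $\Delta u(x)\geq0$. Since $u$ is superharmonic, all of them are equalities.

Let $x'$ be $x$ or one of its neighbors, and let $y'\in\overline{Q_{x'+a}}$. Then
$$\hat u(y')\leq u(x')+K(y'-x')=u(x)+a\cdot(x'-x)+a\cdot(y'-x')-\tfrac12|a|^2=\Lambda(y').$$
For $x'=x$ and $y'=y$ this is an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_concave}a)]
Let $Z$ be the set of points having at least two coordinates in $\ZZ+\frac12$, and let $y\notin Z$. Choose $z$ with $y\in\overline{Q_z}$. Then $\overline{Q_z}$ and the cubes $\overline{Q_{z\pm e_i}}$ cover a neighborhood of $y$.

Take points of $Q_z$ converging to $y$. Passing to a subsequence, we may assume that they have a common minimizer. Lemma~\ref{lem_cross} gives an affine function $\Lambda$ such that $\Lambda\geq\hat u$ near $y$ and, by continuity, $\Lambda(y)=\hat u(y)$.

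Thus on a segment disjoint from $Z$ the piecewise affine function $\hat u$ has no convex break, and so it is concave there. The set $Z$ is a countable union of affine subspaces of codimension two. Hence every segment is a limit of segments disjoint from $Z$, and $\hat u$ is concave on $\RR^d$. On an open set where $\hat u$ is affine it agrees with one of the functions $\Lambda$, so its gradient is integral.
\end{proof}

Let $A\subset\ZZ^d$ be the set of gradients of $\hat u$ on the open sets where it is affine. By concavity and Lemma~\ref{lem_cross},
\begin{equation}\label{eq_series}
\hat u(y)=\min_{a\in A}\big(\ell_a(y)-\tfrac12|a|^2\big),\qquad\ell_a(y)=a\cdot y+c_a,\quad c_a\in\ZZ.
\end{equation}
We call the $\ell_a$ the {\it monomials} of $u$. They allow us to recover $u$ from $\hat u$ in two ways.

\begin{lemma}\label{lem_recover}
Let $x\in\ZZ^d$.
\begin{enumerate}[a)]
\item For each $o\in\RR^d$ we have $u(x)\geq\min_{a\in A}\big(\ell_a(x)-\frac12|a-o|^2\big)$.
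\item If $\hat u$ has gradient $a$ on a non-empty open subset of $Q_{x+a}$, then $u=\ell_a$ at $x$ and at all its neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq_K}, $u(x)\geq\hat u(x+o)-\frac12|o|^2$. Substituting \eqref{eq_series} gives a).

For b), take $y$ in the open subset and a minimizer $x'$ for $y$. The function $\Lambda$ of Lemma~\ref{lem_cross} touches $\hat u$ from above at $y$, so $\Lambda=\ell_a-\frac12|a|^2$. Its gradient is $x+a-x'$, whence $x'=x$. Now the formula for $\Lambda$ gives $u(x)=\ell_a(x)$, and Lemma~\ref{lem_cross} gives the values at the neighbors.
\end{proof}

\begin{remark}\label{rem_ball}
If a tropical polynomial $\min_b\ell_b$ equals $\ell_a$ on the ball of radius $R$ centered at $x$, then $\ell_b(x)-\ell_a(x)\geq R|b-a|$ for each of its monomials $\ell_b$. Indeed, $\ell_b-\ell_a$ is non-negative on this ball.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th_concave}b)]
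The hypothesis gives $\hat u(y)\geq-C|y|-C'$. By \eqref{eq_series}, $|a|\leq C$ for all $a\in A$, so $A$ is finite. Put
$$F_u=\min_{a\in A}\ell_a,\qquad\rho=\rho(F_u),\qquad\delta=\delta(F_u).$$
Taking for $o$ the center of the smallest ball containing $A$, we obtain $u\geq F_u-\rho^2/2$ from Lemma~\ref{lem_recover}a).

Let $\dist(x,V(F_u))>\delta/2$ and $F_u(x)=\ell_a(x)$. By Remark~\ref{rem_ball}, $\ell_b(x)-\ell_a(x)>\frac12|b-a|^2$ for all $b\in A\setminus\{a\}$. This can be rewritten as
$$\ell_b(x+a)-\tfrac12|b|^2>\ell_a(x+a)-\tfrac12|a|^2.$$
So $\hat u$ has gradient $a$ near $x+a$. Lemma~\ref{lem_recover}b) gives $u(x)=F_u(x)$ and $\Delta u(x)=0$.

It remains to bound the non-negative function $w=u-F_u+\rho^2/2$ from above. Let $z\in\ZZ^d$, and let $x$ be a minimizer for $z$. Since $F_u$ is $C$-Lipschitz,
$$u(x)+\tfrac12|x-z|^2=\hat u(z)\leq F_u(z)\leq F_u(x)+C|x-z|.$$
Together with $w(x)\geq0$, this bounds both $|x-z|$ and $w(x)$ independently of $z$. Further, $\Delta w\leq-\Delta F_u\leq2dC$, so $w(x'')\leq2d\,w(x')+2dC$ for any two neighbors $x',x''$. Applying this along a shortest path from $x$ to $z$, we bound $w(z)$.
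\end{proof}

\section{Proof of Theorem~\ref{th_smooth}}\label{sec_smooth}

Let $F=\min_{a\in A}\ell_a$ have Newton polytope $P$. Take $G\in\Theta_n(F)$ and write $F_G=\min_{a\in A'}\ell'_a$, where the $\ell'_a$ are the monomials of $G$.

\begin{lemma}\label{lem_vertices}
The convex hull of $A'$ is $P$, and $\ell'_v=\ell_v$ for each vertex $v$ of $P$.
\end{lemma}

\begin{proof}
The difference $F_G-F$ is bounded on $\ZZ^d$ by Theorem~\ref{th_concave}. Letting $x$ tend to infinity along rays, we get $\min_{a\in A'}a\cdot x=\min_{a\in A}a\cdot x$ for all $x$. So the two convex hulls coincide.

Given a vertex $v$, choose $\xi\in\ZZ^d$ with $v\cdot\xi<a\cdot\xi$ for all other $a\in P\cap\ZZ^d$. As $k\to\infty$, the distances from $k\xi$ to $V(F)$ and to $V(F_G)$ tend to infinity. For large $k$ we therefore have $\ell_v=F=G=F_G=\ell'_v$ at $k\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_smooth}]
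If $B$ is empty, then $F_G=F$ by Lemma~\ref{lem_vertices}, and a) follows from Theorem~\ref{th_concave}b).

We turn to the lower bound in b). Since $K(y)\geq a\cdot y-\frac12|a|^2$ for $a\in\ZZ^d$, the inequality $G\geq F-n$ and \eqref{eq_K} give
$$\hat G(y)\geq\min_{a\in A}\big(\ell_a(y)-\tfrac12|a|^2\big)-n.$$
Let $b\in A'\cap B$ and $x\in\ZZ^d$. We have $\ell'_b(x)+\frac12|b|^2=\ell'_b(x+b)-\frac12|b|^2\geq\hat G(x+b)$, and so
$$\ell'_b(x)\geq\min_{a\in A}\big(\ell_a(x)-\tfrac12|a-b|^2\big)-n\geq F(x)-n-\tfrac12\delta^2.$$
Hence the constant term of $\ell'_b$ is at least $\kappa_b-n-\delta^2/2$. With Lemma~\ref{lem_vertices} this gives $F_G\geq F_n-\delta^2/2$. Thus $G\geq F_G-\rho^2/2\geq F_n-\delta^2$.

For the upper bound we check that $F_n\in\Theta_n(F)$. Write $b\in B$ as a convex combination $\sum t_vv$ of at least two vertices, with all $t_v>0$. Then $\sum t_v\ell_v(x)-b\cdot x$ is constant and $F\leq\sum t_v\ell_v$, so $\kappa_b$ is finite. Thus $F_n$ is a tropical polynomial, and $F-n\leq F_n\leq F$ on $\ZZ^d$.

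Suppose that $b\cdot x+\kappa_b-n<F(x)$. Then $\sum t_v(\ell_v(x)-F(x))$ is bounded independently of $x$, and so is each of its non-negative terms. So two distinct monomials of $F$ exceed $F(x)$ by a bounded amount at most. By Remark~\ref{rem_ball}, $x$ lies within a bounded distance of $V(F)$. This proves b).

Finally, if $B$ is not empty, then $F_n\to-\infty$ at every point, and $S_n(F)$ does not stabilize.
\end{proof}

\section{Estimates on the cylinder}\label{sec_cylinder}

Fix a primitive $p$. The map $x\mapsto s=p\cdot x$ identifies the quotient of $\ZZ^d$ by the translations orthogonal to $p$ with $\ZZ$. There the Laplacian becomes
$$Lf(s)=\sum_{i=1}^d\big(f(s+p_i)+f(s-p_i)-2f(s)\big).$$
We regard $\ZZ$ as a multigraph with an edge $\{s,s+|p_i|\}$ for each $s$ and each $i$ with $p_i\neq0$. Let $g$ be as in Corollary~\ref{cor_wave}, and put $\sigma=-Lg\geq0$.

\begin{proof}[Proof of Theorem~\ref{th_main}b)]
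By Lemma~\ref{lem_vertices} and \eqref{eq_series},
$$\hat\theta_p(y)=\min\big(0,\ p\cdot y-\tfrac12|p|^2\big).$$
If $p\cdot x>M$, then $Q_x$ meets the half-space $\{p\cdot y>\frac12|p|^2\}$. If $p\cdot x<-M$, then $Q_{x+p}$ meets the half-space $\{p\cdot y<\frac12|p|^2\}$. In both cases $\Delta\theta_p(x)=0$ by Lemma~\ref{lem_recover}b). So $m\leq M$.

For $r\geq0$ the difference $g(s+r)-g(s)$ equals $r$ for $s\ll0$ and $0$ for $s\gg0$. Summing over $s$, we recover the relation
\begin{equation}\label{eq_mass}
\sum_s\sigma(s)=|p|^2,
\end{equation}
found in \cite{CPS}.

The rest is a form of Dhar's burning argument \cite{D}. Let $S\subset\ZZ$ be finite and non-empty. By the minimality of $\theta_p$, lowering $g$ by one on $S$ destroys superharmonicity. So there is $s\in S$ such that at least $\sigma(s)+1$ edges lead from $s$ out of $S$.

Start with $S=\{-m,\dots,m\}$ and remove such points one at a time until $S$ is empty. Each edge is counted at most once, and at most $d(2m+1)+|p|_1$ edges meet the initial set. By \eqref{eq_mass},
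$$|p|^2+(2m+1)\leq d(2m+1)+|p|_1.$$
That is, $2M\leq(d-1)(2m+1)$. For $d=2$ this forces $m=M$, because both numbers are integers.
\end{proof}

\section{Classification of solitons, proof of Theorem~\ref{th_main}a)}\label{sec_class}

The translates of $\phi_p$ are solitons by Corollary~\ref{cor_wave}. Conversely, let $\phi,\nu,C,v,\tau$ be as in Definition~\ref{def_soliton}. Rescaling $\nu$ and $C$, we may assume that $\nu\cdot\tau=1$. Let $H$ be the toppling function of the wave, so that $\Delta H=\phi(\cdot+\tau)-\phi$. The sets
$$\Pi^\pm=\{x\in\ZZ^d:\pm\nu\cdot x>C\}$$
are connected. By Remark~\ref{rem_territory}, $H$ takes a constant value $h_\pm$ on $\Pi^\pm$. Define
$$u(x)=\sum_{k\geq0}\big(h_+-H(x+k\tau)\big).$$
For each $x$ the sum is finite, and $u=0$ on $\Pi^+$. By telescoping, and by counting the terms with $x+k\tau\in\Pi^-$, we get
\begin{equation}\label{eq_potential}
\Delta u=\phi-(2d-1)\leq0,\qquad u(x)=(h_--h_+)\min(0,\nu\cdot x)+O(1).
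\end{equation}

\begin{lemma}
We have $h_-=1$, $h_+=0$, and $v\in\Pi^-$. The vector $p=\nu$ is integral and primitive. After a translation, $u\in\Theta(\Psi_p)$.
\end{lemma}

\begin{proof}
If $h_-\leq h_+$, then the integer-valued superharmonic function $u$ is bounded below. It attains its minimum, so it is constant and $\phi\equiv2d-1$, which is excluded. Hence $h_-=1$ and $h_+=0$. Since $H(v)=1$, we have $v\in\Pi^-$.

Apply Theorem~\ref{th_concave}b) to $u$. By \eqref{eq_potential}, the Newton polytope of $F_u$ is the segment $[0,\nu]$. So $p=\nu$ lies in $\ZZ^d$, and it is primitive because $p\cdot\tau=1$. As $u=0$ on $\Pi^+$, we get $F_u=\min(0,p\cdot x+c)$ with $c\in\ZZ$. Translating $\phi$ by a multiple of $\tau$, we may assume that $c=0$.

Now $u-\Psi_p$ is bounded and vanishes outside a slab. We have $u\leq0$ because $h_+=0$. Also $u(\cdot+\tau)-u=H\leq1$, so $u(x)\leq u(x-k\tau)+k=p\cdot x$ for large $k$. Thus $u\leq\Psi_p$.
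\end{proof}

In particular, $u\geq\theta_p$, and it remains to prove that $u\leq\theta_p$. Put $u_k=u(\cdot+k\tau)$ and $\theta^{n}=\theta_p(\cdot+n\tau)$. The function $g$ is zero for large $s$ and differs from $\min(0,s)$ by a bounded amount. So we can fix $n\geq1$ with $g(s+n)\geq\min(0,s)$ for all $s$. Then $u_0\leq\Psi_p\leq\theta^n$.

Suppose that $u_k\leq\theta^n$ for some $k<n$. The difference $u_{k+1}-u_k=H(\cdot+k\tau)$ is the toppling function of the wave sent from $v-k\tau$ in the state
$$\phi(\cdot+k\tau)=2d-1+\Delta u_k.$$
By Remark~\ref{rem_territory}, we may send this wave from any $v'$ with $p\cdot v'\ll0$ instead. The function $\theta^n-u_k$ is non-negative and equals $n-k\geq1$ at such a site $v'$. Adding its Laplacian to $\phi(\cdot+k\tau)$ gives the stable state $2d-1+\Delta\theta^n$. Proposition~\ref{prop_least} yields $u_{k+1}-u_k\leq\theta^n-u_k$, that is, $u_{k+1}\leq\theta^n$.

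By induction $u_n\leq\theta^n$, which means $u\leq\theta_p$. Therefore $u=\theta_p$ and $\phi=\phi_p$. \qed

\section{Planar solitons, proof of Theorem~\ref{th_plane}}\label{sec_plane}

We keep the notation of Section~\ref{sec_cylinder}, and write $s'\sim s$ if $s'-s\in\{\pm p_1,\pm p_2\}$. Project the broken line defining $\psi$ to the $s$-axis. Call the projections of its edges {\it sides}, and the projections of its vertices, including $\pm M$, {\it corners}. Consecutive corners are neighbors, and $\psi$ takes integer values at the corners. An integer $s$ is {\it regular} if $|s|<M$ and $s$ is not a corner. Put
$$\mu(s)=\sum_{s'\sim s}\big\lceil\psi(s')-\psi(s)\big\rceil.$$

\begin{lemma}\label{lem_mu}
If $s$ is regular, then $\mu(s)=1$ and $\psi(s')-\psi(s)\notin\ZZ$ for all $s'\sim s$. Further, $\mu(\pm M)=-1$, and $\mu(s)=0$ for all remaining integers $s$.
\end{lemma}

\begin{proof}
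For $r\in\{p_1,p_2\}$ the function $D_r(t)=\psi(t+r)-\psi(t)$ is non-increasing and takes values in $[0,r]$. The neighbors $s\pm r$ contribute to $\mu(s)$ the amount
$$\lceil D_r(s)\rceil-\lfloor D_r(s-r)\rfloor=1-\#\big(\ZZ\cap I_r(s)\big),\qquad I_r(s)=[D_r(s),D_r(s-r)].$$

Let $0<j<r$, and let $[t,t+r]$ be the side on which $\psi$ has slope $j/r$. Then $D_r(t)=j$, while $D_r>j$ to the left of $t$ and $D_r<j$ to the right of $t$. So $j\in I_r(s)$ exactly when $s\in[t,t+r]$, and $j$ is an endpoint of $I_r(s)$ exactly when $s$ is an endpoint of this side. Similarly, $0\in I_r(s)$ exactly when $s\geq M$, and $r\in I_r(s)$ exactly when $s\leq-M$.

Thus $\mu(s)$ equals $2$ minus the number of sides containing $s$, with a further $2$ subtracted if $|s|\geq M$. The sides tile $[-M,M]$, and all the assertions follow.
\end{proof}

Every sum in \eqref{eq_gamma} is an integer not less than $\psi(s)$. So $\gamma$ is well defined and $\eta=\gamma-\psi\geq0$. We have $\eta(s)=0$ whenever $s$ is not regular: use the trivial path if $|s|\geq M$, and walk from $M$ along the sides if $s$ is a corner.

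\begin{lemma}\label{lem_Lgamma}
For all $s\in\ZZ$,
\begin{equation}\label{eq_Lgamma}
L\gamma(s)=\mu(s)-\#\{s'\sim s:\eta(s')<\eta(s)\}\leq0.
\end{equation}
\end{lemma}

\begin{proof}
For $s'\sim s$, extending a path by one step gives $\gamma(s')\leq\gamma(s)+\lceil\psi(s')-\psi(s)\rceil$. The same holds with $s$ and $s'$ exchanged, so $|\eta(s')-\eta(s)|<1$. Hence the integer $\gamma(s')-\gamma(s)$ equals $\lceil\psi(s')-\psi(s)\rceil$ if $\eta(s')\geq\eta(s)$, and is smaller by one otherwise. This proves the equality.

If $s$ is not regular, then $\mu(s)\leq0$. If $s$ is regular, let $s'$ be the point preceding $s$ on an optimal path. Since $\psi(s)-\psi(s')\notin\ZZ$,
$$\gamma(s)\geq\gamma(s')+\lceil\psi(s)-\psi(s')\rceil>\gamma(s')+\psi(s)-\psi(s').$$
So $\eta(s')<\eta(s)$, and $L\gamma(s)\leq1-1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_plane}]
By Lemma~\ref{lem_Lgamma}, $\min(\gamma(p\cdot x),\Psi_p(x))$ belongs to $\Theta(\Psi_p)$. Hence $g\leq\gamma$. Suppose that $\max(\gamma-g)>0$, and let $S$ be the set where the maximum is attained. It is finite, since $\gamma=g$ for large $|s|$. For $s\in S$,
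\begin{equation}\label{eq_touch}
0\geq Lg(s)\geq L\gamma(s)+\#\{s'\sim s:s'\notin S\}.
\end{equation}
At non-regular points $\eta=0$, and so $L\gamma=\mu$ there.

First, $S$ contains no point with $|s|\geq M$. Otherwise take one with the largest $|s|$. It has two neighbors outside $S$, while $L\gamma(s)\geq-1$, contrary to \eqref{eq_touch}.

Next, $S$ contains no corner. At a corner $s\in S$ with $|s|<M$ we have $L\gamma(s)=0$, so all its neighbors lie in $S$ by \eqref{eq_touch}. In particular the next corner lies in $S$, and continuing we would reach $M$.

So all points of $S$ are regular. Choose $s\in S$ with the smallest $\eta(s)$. Every neighbor with a smaller value of $\eta$ lies outside $S$. Now \eqref{eq_Lgamma} and \eqref{eq_touch} give $0\geq\mu(s)=1$, a contradiction. Thus $g=\gamma$.

Theorem~\ref{th_smooth} gives $\max(\Psi_p-\theta_p)\leq\lfloor|p|^2/8\rfloor$. For the lower bound we use that $g=\psi$ at the corners, and add up the vectors $(p_i,j)$ of slope less than $1/2$.

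If $p_1,p_2$ are odd, their sum is $\big(M,(|p|^2-2)/8\big)$. Then $0$ is a corner and $-g(0)=(|p|^2-2)/8=\lfloor|p|^2/8\rfloor$.

If $p_i$ is even, their sum is $\big(M-p_i/2,(|p|^2-2p_i-1)/8\big)$. Then $p_i/2$ is a corner and $-g(p_i/2)=(|p|^2-2p_i-1)/8$.
\end{proof}

\begin{remark}
Formula \eqref{eq_Lgamma} gives the heights of the soliton. They are $2$ at $s=\pm M$ and $3$ at all other non-regular points. At a regular point the height is $4$ minus the number of neighbors with a smaller value of $\eta$. The use of $\eta$ to order the sites is modelled on the role of acyclic orientations in chip-firing, see \cite{BN}.
\end{remark}

\section{Discussion}

\subsection{Integer superharmonic matrices}
Following L. Levine, W. Pegden, and C. Smart \cite{LPS}, up to normalization, call a real symmetric matrix $E$ {\it integer superharmonic} if there is a superharmonic $u:\ZZ^d\to\ZZ$ with $u(x)\geq\frac12x\cdot Ex-o(|x|^2)$. These matrices govern the scaling limit of the sandpile \cite{PS}. For $d=2$ they are classified in \cite{LPS}. Theorem~\ref{th_concave} gives the following restriction in every dimension.

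\begin{corollary}
If $E$ is integer superharmonic and $I+E$ is positive definite, then $E$ is negative semidefinite.
\end{corollary}

\begin{proof}
Take $E'=E-\varepsilon I$ with $\varepsilon>0$ so small that $I+E'$ is positive definite. Then $u\geq\frac12x\cdot E'x-C$, so Theorem~\ref{th_concave}a) applies. Minimizing over real $x$ in \eqref{eq_hat}, we get
$$\hat u(y)\geq\tfrac12\,y\cdot E'(I+E')^{-1}y-C'.$$
The concave function $\hat u$ lies below an affine function. So $E'(I+E')^{-1}$ has no positive eigenvalue, and neither has $E'$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Remaining questions}
For $d\geq3$ the two bounds in Theorem~\ref{th_main}b) differ by a factor of about $d-1$. We do not know the exact width for general $p$, nor an analogue of \eqref{eq_gamma}. Kalinin and Shkolnikov \cite{KS} also ask about movable states on backgrounds other than the maximal stable one, and Theorem~\ref{th_main} does not cover those.

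\end{document}
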